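\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def \rn {\mathbb{R}^n}
\def \rr {\mathbb{R}}
\def \sn {\mathbb{S}^{n-1}}
\def \crit {2^\star}
\def \crits {2^\star(s)}
\def \eps {\epsilon}
\def \ballp {B_1(0)\setminus\{0\}}
\def \rnp {\rn\setminus\{0\}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]

\title[Singular profiles in the optimal range of exponents]{The optimal range of exponents for the singular profiles of a Hardy--Sobolev equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J91; Secondary 35A21, 35B40, 35J75}

\begin{document}

\begin{abstract}
We consider positive solutions to $-\Delta u=|x|^{-s}u^{\crits-1}-\mu u^q$ in the punctured unit ball of $\rn$, where $n\geq 3$, $0<s<2$, $\crits=2(n-s)/(n-2)$, $\mu>0$ and $q\in\rr$. For $q>1$ with $q\neq (n+2)/(n-2)$, C\^{\i}rstea and Robert showed that a non-removable singularity has one of three profiles. We prove that this trichotomy holds if and only if $q>-1$. In particular, we obtain the periodic profile that they left open for $q=(n+2)/(n-2)$, with rates of convergence. For every $q\leq -1$ a fourth profile occurs, and it is the only new one among radial solutions.
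\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix $n\geq 3$, $s\in(0,2)$, $\mu>0$ and $q\in\rr$, and set $\crits:=\frac{2(n-s)}{n-2}$ and $\crit:=\frac{2n}{n-2}$. We study the behavior at the origin of the positive solutions $u\in C^\infty(\ballp)$ to
\begin{equation}\label{eq:u}
-\Delta u=\frac{u^{\crits-1}}{|x|^s}-\mu u^q\quad\hbox{in }\ballp .
\end{equation}
The singularity is called removable when $u$ has a H\"older continuous extension to a neighborhood of $0$. Our purpose is to find the exact range of $q$ in which the known list of non-removable singularities is complete.

\medskip\noindent The list is expressed through the function $W(x):=|x|^{\frac{n-2}{2}}u(x)$. When $\mu=0$ and $u$ is singular, $W$ is asymptotically periodic in $\ln|x|$. This is due to Caffarelli--Gidas--Spruck \cite{cgs} for $s=0$, with refinements by Korevaar--Mazzeo--Pacard--Schoen \cite{kmps}, and to Hsia--Lin--Wang \cite{hlw} for $s>0$. C\^{\i}rstea--Robert \cite{cr} discovered that the absorption term produces two further profiles. One of them is built from the functions
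$$U_r(x):=c_{n,s}\left(\frac{r^{\frac{2-s}{2}}}{r^{2-s}+|x|^{2-s}}\right)^{\frac{n-2}{2-s}},\qquad c_{n,s}:=\left((n-s)(n-2)\right)^{\frac{1}{\crits-2}}.$$

\begin{defi}[\cite{cr}] The profile of $u$ is of (CGS) type if, for some smooth positive periodic function $V$ (possibly constant),
$$W(x)=V(-\ln|x|)+o(1)\quad\hbox{as }x\to0.\eqno{(CGS)}$$
It is of (MB) type if, for some radii $r_k\searrow0$ with $r_{k+1}=o(r_k)$,
$$u(x)=(1+o(1))\sum_{k=0}^\infty U_{r_k}(x)\quad\hbox{as }x\to0.\eqno{(MB)}$$
It is of (ND) type if $q>\crits-1$ and
$$u(x)=(1+o(1))\left(\mu|x|^s\right)^{-\frac{1}{q-(\crits-1)}}\quad\hbox{as }x\to0.\eqno{(ND)}$$
\end{defi}

Theorem 1 of \cite{cr} shows that these are the only singular profiles when $q>1$ and $q\neq\crit-1$. Examples of all three were then constructed by C\^{\i}rstea--Robert--V\'etois \cite{crv}. For $q=\crit-1$, Theorem 2 of \cite{cr} shows that a non-removable singularity requires
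$$\mu\leq\mu_0:=\frac{2-s}{2}\left(\frac{2s}{(n-2)^2}\right)^{\frac{s}{2-s}},$$
that $W$ then lies between two positive constants near $0$, and that $W$ converges if $\mu=\mu_0$. The question of a (CGS) profile for $\mu<\mu_0$ is raised in \cite[Section 11]{cr}.

\medskip\noindent Our first theorem removes the restriction $q\neq\crit-1$ and replaces $q>1$ by $q>-1$.

\begin{thm}\label{thm:1} Let $q>-1$, and let $u$ be a positive solution to \eqref{eq:u} whose singularity is not removable. Then $q\leq\crit-1$, and the following holds.

\smallskip $\bullet$ If $q=\crit-1$, then $\mu\leq\mu_0$ and the profile of $u$ is (CGS).

\smallskip $\bullet$ If $\crits-1<q<\crit-1$, then it is (CGS), (MB) or (ND).

\smallskip $\bullet$ If $-1<q\leq\crits-1$, then it is (CGS) or (MB).

\smallskip\noindent For $q\leq1$, the remainder in (CGS) is $O(|x|)$. The profile (MB) requires $q>\crit-2$, and its radii can be chosen so that
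\begin{equation}\label{radii}
r_{k+1}=(K+o(1))\,r_k^{\frac{1}{q-(\crit-2)}}\quad\hbox{as }k\to+\infty,
\end{equation}
where
$$K:=\left(\frac{(\crit-1-q)\mu}{(q+1)(n-2)c_{n,s}^2|\sn|}\int_{\rn}U_1^{q+1}\,dx\right)^{\frac{2}{(n-2)(q-(\crit-2))}}.$$
\end{thm}

\noindent The new cases are $q=\crit-1$ and $-1<q\leq1$. The others are Theorem 1 of \cite{cr}, which we quote and do not prove again.

\medskip\noindent At the critical exponent we can say more. For $\nu\geq0$, we define
$$F_\nu(\xi):=\frac{(n-2)^2}{8}\xi^2-\frac{|\xi|^{\crits}}{\crits}+\nu\frac{|\xi|^{\crit}}{\crit}\quad\hbox{for }\xi\in\rr.$$
If $0<\nu<\mu_0$, then $F_\nu'$ has exactly two positive zeros $v_-<v_+$, and they satisfy $F_\nu''(v_-)<0<F_\nu''(v_+)$. They merge into $v_+=\left(\frac{2-s}{2\mu_0}\right)^{\frac{n-2}{2s}}$ for $\nu=\mu_0$. For $\nu=0$, only $v_-$ remains.

\begin{thm}\label{thm:2} Let $q=\crit-1$. Every positive solution to the equation in \eqref{eq:u} on $\rnp$ is radial. Moreover, if $u$ is a positive solution to \eqref{eq:u} whose singularity is not removable, then the following holds as $x\to0$.

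\smallskip\noindent$\bullet$ If $\mu<\mu_0$, then
\begin{enumerate}
\item either $W(x)=V(-\ln|x|)+O(|x|)$, where $V\not\equiv v_+$ is a positive periodic solution to $V''=F_\mu'(V)$,
\item or $W(x)=v_++(A+o(1))|x|^\kappa$, where $A\in\rr$ and $\kappa:=\sqrt{F_\mu''(v_+)}$.
\end{enumerate}
\noindent$\bullet$ If $\mu=\mu_0$, then
\begin{enumerate}
\item either $W(x)=v_++O(|x|)$,
\item or $\displaystyle W(x)=v_+\left(1+\frac{6+o(1)}{(2-s)\ln^2|x|}\right)$.
\end{enumerate}
Each of these four alternatives occurs.
\end{thm}

The bound $q>-1$ in Theorem \ref{thm:1} is optimal. When $q\leq-1$, the function $\xi^q$ is not integrable at $0$. The absorption then acts as a wall on which $W$ can bounce.

\begin{defi} The profile of $u$ is of (RF) type (for ``Reflected Fowler'') if, for some sign-changing periodic solution $V$ to $V''=F_0'(V)$,
$$W(x)=|V(-\ln|x|)|+o(1)\quad\hbox{as }x\to0.\eqno{(RF)}$$
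\end{defi}

Such a solution is unbounded. It is neither (CGS) nor (ND), since $\liminf_{x\to0}W=0$. It is not (MB), since $W$ is not small on arbitrarily long intervals of $\ln|x|$.

\begin{thm}\label{thm:3} Let $q\leq-1$.
\begin{enumerate}
\item Up to a translation, every sign-changing periodic solution to $V''=F_0'(V)$ gives the (RF) profile of some positive radial solution to \eqref{eq:u}.
\item The singularity of a positive radial solution to \eqref{eq:u} is removable, (CGS) or (RF).
\item The singularity of a positive solution to \eqref{eq:u} with $\liminf_{x\to0}u>0$ is removable or (CGS).
\end{enumerate}
\end{thm}

\noindent We do not classify the non-radial solutions with $q\leq-1$ and $\liminf_{x\to0}u=0$. Together with the examples in \cite{crv} and in Sections \ref{sec:proof1}--\ref{sec:wall}, the theorems give the exact range in which each profile occurs in some punctured ball:

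\begin{center}
\smallskip
\begin{tabular}{|c|c|}
\hline
{\bf Type} & {\bf Range}\\
\hline
(CGS) & $q<\crit-1$, or $q=\crit-1$ and $\mu\leq\mu_0$\\
\hline
(MB) & $\crit-2<q<\crit-1$\\
\hline
(ND) & $\crits-1<q<\crit-1$\\
\hline
(RF) & $q\leq-1$\\
\hline
\end{tabular}
\smallskip
\end{center}

\medskip\noindent There are two main difficulties. For $q<1$, the potential $u^{q-1}$ is not controlled, so that the Harnack inequality for $u$ is not available. We replace it by a gradient bound for $\ln(u+|x|)$, and this is where $q>-1$ enters. For $\Delta u=u^q$ with $|q|<1$, estimates of this kind go back to the free boundary theory of Alt--Phillips \cite{ap}. Related Bernstein arguments are in Ma--Wei \cite{mw} and Hu--Long--Tao--Wu--Zou \cite{hltwz}.

For $q=\crit-1$, the absorption survives in the limiting equation, which may have an orbit homoclinic to $v_+$. We must show that the limiting solutions are radial and that $W$ cannot follow this orbit infinitely often. The symmetry is obtained by moving spheres (Li--Zhu \cite{lz}, Jin--Li--Xu \cite{jlx}), combined with the maximum principle in sets of small measure (Berestycki--Nirenberg \cite{bn}). See also Du--Yang \cite{dy} for nonlinearities independent of $x$. Two ideas are borrowed from \cite{kmps}: the evaluation of the Pohozaev integral in a neck, and the Jacobi fields generated by translations, which become strict supersolutions when $s>0$. The derivation of \eqref{radii} from the Pohozaev identity follows \cite{cr}.

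\medskip\noindent Sections \ref{sec:est} and \ref{sec:remove} contain the upper and lower bounds for $q\leq1$. The limiting equation is studied in Section \ref{sec:limit} and the Pohozaev integral in Section \ref{sec:aux}. The (CGS) and (MB) profiles are obtained in Sections \ref{sec:cgs} and \ref{sec:mb}. The three theorems are proved in Sections \ref{sec:proof1}, \ref{sec:crit} and \ref{sec:wall}.

\medskip\noindent{\bf Notation.} The letters $c$ and $C$ stand for positive constants that may vary, and a bar denotes the average over spheres. We set
$$a:=\frac{n-2}{2},\qquad p:=\crits-1,\qquad \lambda:=a+2-aq,$$
so that $ap=a+2-s$ and $\crit-2=2/a$. For $t>0$ and $\theta\in\sn$, we write $v(t,\theta):=W(e^{-t}\theta)$ and $y(t):=\bar v(t)$. With $\Delta_c:=\partial_t^2+\Delta_{\sn}$, equation \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
\Delta_cv=a^2v-v^p+\mu e^{-\lambda t}v^q.
\end{equation}

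\section{Pointwise estimates for $q\leq1$}\label{sec:est}

\subsection{A gradient estimate}

\begin{lem}\label{lem:grad} Let $-1<q\leq1$ and let $u$ be a positive solution to \eqref{eq:u}. Assume that $B_\rho(x_0)\subset B_1(0)$, that $0<\rho\leq|x_0|/2$, and that $\rho^2|x|^{-s}u^{p-1}\leq M$ in $B_\rho(x_0)$. Then
$$\rho|\nabla u(x_0)|\leq C\,(u(x_0)+\rho),\quad\hbox{where }C=C(n,s,q,\mu,M).$$
\end{lem}

\begin{proof} The function $w(\xi):=u(x_0+\rho\xi)$ satisfies
$$\Delta w=f(\xi,w):=\mu\rho^2w^q-b(\xi)w^p\ \hbox{ in }B_1(0),\qquad b(\xi):=\rho^2|x_0+\rho\xi|^{-s},$$
where $|\nabla b|\leq2b$ and $bw^{p-1}\leq M$. Let $\beta:=(1+q)/2\in(0,1]$ and define
$$S(w):=w+\rho w^\beta,\quad z:=\int_1^w\frac{d\tau}{S(\tau)},\quad Q:=|\nabla z|^2,\quad h:=S'(w),\quad g:=\frac{f}{S}.$$
Then $\Delta z=g-hQ$, $S''\leq0$ and $h=1+\beta\rho w^{\beta-1}\geq1$. Since $q=2\beta-1$, we have $\rho^2w^q/S\leq\rho w^{\beta-1}\leq h/\beta$ and $\rho^2w^{q-1}\leq h^2/\beta^2$. It follows that
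$$|g|\leq Ch,\qquad|\partial_wf|\leq Ch^2,\qquad|\partial_\xi f|\leq CS.$$
Moreover, $\nabla g=S^{-1}\partial_\xi f+(\partial_wf-gh)\nabla z$ and $\nabla h=SS''\nabla z$. By Bochner's formula and the inequality $|\nabla^2z|^2\geq(hQ-g)^2/n$,
\begin{align*}
\tfrac12\Delta Q&=|\nabla^2z|^2+\nabla z\cdot\nabla g-SS''Q^2-h\nabla z\cdot\nabla Q\\
&\geq\tfrac{1}{2n}h^2Q^2-Ch^2(1+Q)-hQ^{1/2}|\nabla Q|.
\end{align*}
Let $\zeta:=\frac14-|\xi|^2$ and let $X$ be the maximum of $\zeta^2Q$ on $\overline{B_{1/2}(0)}$. If $X>0$, then $\zeta|\nabla Q|\leq CQ$ and $\zeta^2\Delta Q\leq CQ$ at a maximum point. We multiply the above inequality by $\zeta^4h^{-2}$ and use $h\geq1$. This gives $X^2\leq C(1+X+X^{3/2})$, so that $Q(0)\leq C$. In other words, $\rho|\nabla u|\leq C(u+\rho u^\beta)$ at $x_0$. Since $u^\beta\leq1+u$, the lemma follows.
\end{proof}

\subsection{A priori bounds}

\begin{prop}\label{prop:upper} Let $q\leq1$ and let $u$ be a positive solution to \eqref{eq:u}. If $q>-1$, or if $\liminf_{x\to0}u>0$, then $W$ is bounded near $0$. If $q>-1$, then in addition $|x||\nabla u|\leq C(u+|x|)$ near $0$.
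\end{prop}

\begin{proof} Let $N:=(|x|^{-s}u^{p-1})^{1/2}$, so that $|x|^2N^2=W^{p-1}$. Suppose that $|\xi_k|N(\xi_k)\to+\infty$ for some $\xi_k\to0$. Let $d_k(x):=|\xi_k|/2-|x-\xi_k|$, let $x_k$ maximize $d_kN$ on $\{d_k\geq0\}$, and set $\rho_k:=1/N(x_k)$. Then
$$\frac{|x_k|}{\rho_k}\geq\frac{d_k(x_k)}{\rho_k}\to+\infty\quad\hbox{and}\quad\rho_kN\leq2\ \hbox{ in }B_{d_k(x_k)/2}(x_k).$$
In particular, $u(x_k)\to+\infty$.

Fix $L>0$. We claim that $u\geq c$ on $B_{L\rho_k}(x_k)$ for $k$ large. This is clear if $\liminf_{x\to0}u>0$. If $q>-1$, Lemma \ref{lem:grad} with $M=4$ gives $\rho_k|\nabla\ln(1+u)|\leq C$ on this ball, and the claim follows from $u(x_k)\to+\infty$.

The functions $w_k(\xi):=u(x_k+\rho_k\xi)/u(x_k)$ are locally uniformly bounded, and
$$-\Delta w_k=\frac{|x_k|^s}{|x_k+\rho_k\xi|^s}\,w_k^p-\mu\rho_k^2\,u(x_k+\rho_k\xi)^{q-1}w_k.$$
By the claim, the last term tends to $0$ locally uniformly. By elliptic estimates \cite{gt}, a subsequence converges to a solution $w\geq0$ to $-\Delta w=w^p$ in $\rn$ with $w(0)=1$. Since $1<p<\crit-1$, no such solution exists by Gidas--Spruck \cite{gs}. Hence $W$ is bounded near $0$. The gradient bound now follows from Lemma \ref{lem:grad} with $\rho=|x_0|/2$.
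\end{proof}

\section{Removable singularities}\label{sec:remove}

\begin{prop}\label{prop:lower} Let $q\leq1$ and let $\alpha\in(0,1]$ satisfy $\alpha(1-q)\leq2$. Let $u$ be a positive solution to \eqref{eq:u} such that
\begin{equation}\label{grad:alpha}
|x||\nabla u|\leq C(u+|x|^\alpha)\quad\hbox{near }0.
\end{equation}
Then either $\liminf_{x\to0}u>0$, or the singularity is removable.
\end{prop}

\begin{proof} Integrating $\nabla\ln(u+|x|^\alpha)$ along great circles, we find $C_0>0$ such that
\begin{equation}\label{harnack:alpha}
\max_{|x|=r}(u+r^\alpha)\leq C_0\min_{|x|=r}(u+r^\alpha)\quad\hbox{for }r\hbox{ small}.
\end{equation}
Let $A:=\max\{2C_0,\mu/\alpha\}$. If $\bar u(r)\geq Ar^\alpha$, then $u\geq r^\alpha$ on $\partial B_r(0)$. Since $q\leq 1$ and $\alpha q\geq\alpha-2$, this gives $u^q\leq u+r^{\alpha-2}$ there, and so $(\Delta-\mu)\bar u\leq\mu r^{\alpha-2}$ at such $r$. On the other hand, $(\Delta-\mu)r^\alpha\geq\alpha r^{\alpha-2}$ for $r$ small. Let $\phi>0$ be the smooth radial solution to $\Delta\phi=\mu\phi$ with $\phi(0)=1$, and set $g:=(\bar u-Ar^\alpha)/\phi$. For $r$ small, we obtain
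\begin{equation}\label{super}
(r^{n-1}\phi^2g')'\leq0\quad\hbox{wherever }g>0.
\end{equation}

\noindent{\bf Case 1: $g>0$ on some interval $(0,r_0)$.} We take $r_0$ small. If $g'(r_1)>0$ for some $r_1<r_0$, then \eqref{super} gives $g'\geq cr^{1-n}$ on $(0,r_1)$, which contradicts $g>0$. So $g$ is nonincreasing and $\liminf_{r\to0}\bar u>0$. By \eqref{harnack:alpha}, we get $\liminf_{x\to0}u>0$.

\smallskip\noindent{\bf Case 2: there is no such interval.} Let $r$ be small with $g(r)>0$, and let $r_1>0$ be the largest zero of $g$ in $(0,r)$. Since $\bar u(r_1)=Ar_1^\alpha$, \eqref{grad:alpha} yields $g'(r_1)\leq Cr_1^{\alpha-1}$. By \eqref{super},
$$g(r)\leq Cr_1^{n-2+\alpha}\int_{r_1}^r\tau^{1-n}\,d\tau\leq Cr^\alpha.$$
Thus $\bar u\leq Cr^\alpha$ for all small $r$. By \eqref{harnack:alpha} and \eqref{grad:alpha}, we have $u\leq C|x|^\alpha$ and $|\nabla u|\leq C|x|^{\alpha-1}$. Setting $u(0):=0$ gives a $C^{0,\alpha}$ extension.
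\end{proof}

\section{The limiting equation}\label{sec:limit}

\subsection{Radial symmetry}

\begin{prop}\label{prop:sym} Let $\nu\geq0$. Every positive solution $U\in C^2(\rnp)$ to
\begin{equation}\label{eq:U}
-\Delta U=|x|^{-s}U^p-\nu U^{\crit-1}\quad\hbox{in }\rnp
\end{equation}
is radial.
\end{prop}

\begin{proof} Fix $x_0\neq0$ and $\rho_1\in(0,|x_0|)$. For $0<\rho\leq\rho_1$, we define
$$x^\rho:=x_0+\frac{\rho^2(x-x_0)}{|x-x_0|^2},\qquad U^\rho(x):=\left(\frac{\rho}{|x-x_0|}\right)^{n-2}U(x^\rho).$$
In $D_\rho:=B_\rho(x_0)\setminus\{x_0,0^\rho\}$, we have
$$-\Delta U^\rho=b_\rho\,(U^\rho)^p-\nu(U^\rho)^{\crit-1},\qquad b_\rho(x):=\left(\frac{\rho}{|x-x_0|}\right)^{2s}|x^\rho|^{-s}.$$
The identity $|x-x_0|^2|x^\rho|^2-\rho^2|x|^2=(|x-x_0|^2-\rho^2)(|x_0|^2-\rho^2)$ shows that $b_\rho>|x|^{-s}$ in $D_\rho$.

Let $Z:=(U-U^\rho)_+$ in $D_\rho$ and let $m(\rho)$ be the measure of $\{Z>0\}$. The function $Z$ is bounded and vanishes on $\partial B_\rho(x_0)$. Where it is positive, it satisfies $-\Delta Z\leq CZ$, with $C$ independent of $\rho\leq\rho_1$. Choose cut-off functions $0\leq\zeta_j\leq1$ that vanish near $x_0$ and $0^\rho$, with $\zeta_j\to1$ a.e. and $\|\nabla\zeta_j\|_2\to0$. Testing with $\zeta_j^2Z$ gives $\|\nabla(\zeta_jZ)\|_2^2\leq C\|Z\|_2^2+o(1)$. By the inequalities of Sobolev and H\"older,
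$$\|Z\|_{\crit}^2\leq Cm(\rho)^{2/n}\|Z\|_{\crit}^2.$$
Hence either $m(\rho)=0$ or $m(\rho)\geq c$.

The set $\{m=0\}$ therefore contains all small $\rho$, and it is closed in $(0,\rho_1]$ by continuity. It is also open. Indeed, if $m(\rho)=0$, then $U^\rho>U$ in $D_\rho$, because $-\Delta(U^\rho-U)=(b_\rho-|x|^{-s})U^p$ would be positive at a contact point. Dominated convergence then gives $m(\rho')\to0$ as $\rho'\to\rho$. We conclude that $U\leq U^\rho$ in $D_\rho$ for all $\rho<|x_0|$.

Let $e\in\sn$ and $x\cdot e>0$. We take $x_0=Le$ and $\rho=L-\ell$ with $\ell>0$ small, and we let $L\to+\infty$ and then $\ell\to0$. This gives $U(x)\leq U(x-2(x\cdot e)e)$. Replacing $e$ by $-e$ gives equality, so $U$ is radial.
\end{proof}

The following linear counterpart is classical.

\begin{lem}\label{lem:lin} If $\kappa>0$, then every positive solution to $\Delta_cw=\kappa^2w$ in $\rr\times\sn$ has the form $Ae^{\kappa t}+Be^{-\kappa t}$.
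\end{lem}

\begin{proof} The average $\bar w$ has this form. The coefficient $w_j(t)$ of a spherical harmonic with eigenvalue $\Lambda_j>0$ satisfies $w_j''=(\kappa^2+\Lambda_j)w_j$ and $|w_j|\leq C\bar w\leq Ce^{\kappa|t|}$ on $\rr$. Hence it vanishes.
\end{proof}

\subsection{Radial solutions}\label{sec:phase}
Let $0\leq\nu\leq\mu_0$. Radial solutions to \eqref{eq:U} correspond to solutions to
\begin{equation}\label{ode}
V''=F_\nu'(V)\quad\hbox{in }\rr,
\end{equation}
along which the energy $F_\nu(V)-\frac12V'^2$ is constant. Let $\mathcal S_\nu$ be the set of solutions to \eqref{ode} that lie between two positive constants. The level curves of the energy give the following list.

\smallskip\noindent$\bullet$ The set $\mathcal S_0$ consists of the constant $v_-$ and the positive periodic solutions oscillating around $v_-$. Their energies are positive. The only other positive solutions for $\nu=0$ have zero energy and are the translates of
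$$V_0(t):=e^{-at}U_1(e^{-t})=c_{n,s}\left(2\cosh\tfrac{(2-s)t}{2}\right)^{-\frac{n-2}{2-s}}.$$

\noindent$\bullet$ For $0<\nu<\mu_0$, the set $\mathcal S_\nu$ consists of the constants $v_\pm$, the positive periodic solutions oscillating around $v_-$ and, if $F_\nu(v_+)>0$, one orbit homoclinic to $v_+$. They all satisfy $V\leq v_+$.

\smallskip\noindent$\bullet$ For $\nu=\mu_0$, positive solutions are convex, and so $\mathcal S_\nu=\{v_+\}$.

\smallskip\noindent Distinct orbits in $\mathcal S_\nu$ have distinct energies, except for $v_+$ and its homoclinic orbit. We also note that
\begin{equation}\label{positive}
aV\pm V'>0\quad\hbox{for all }V\in\mathcal S_\nu.
\end{equation}
To see this, let $f(\xi):=a^2\xi-F_\nu'(\xi)=\xi^p(1-\nu\xi^{s/a})$. If $\nu>0$, then $f(v_+)=a^2v_+>0$, so $f>0$ on $(0,v_+]$. Thus $f(V)>0$ in all cases. Since $V$ and $V'$ are bounded, \eqref{ode} gives $(aV\pm V')(t)=\int_0^\infty e^{-a\tau}f(V(t\pm\tau))\,d\tau>0$.

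\begin{lem}\label{lem:phase} Let $\Phi\in C^2(\rr)$ and let $V$ be a nonconstant periodic solution to $V''=\Phi'(V)$, with orbit $\Gamma\subset\rr^2$ and energy $E=\Phi(V)-\frac12V'^2$. Let $\sigma>0$ and let $w$ be a $C^2$ function such that ${\rm dist}((w,w'),\Gamma)\to0$ and
$$\left|\Phi(w)-\tfrac12w'^2-E\right|(t)+\int_t^{t+1}|w''-\Phi'(w)|\,d\tau=O(e^{-\sigma t})\quad\hbox{as }t\to+\infty.$$
Then $w(t)=V(t+\tau)+O(e^{-\sigma t})$ for some $\tau\in\rr$.
\end{lem}

\begin{proof} Let $X:=(V,V')$ and $Y:=(w,w')$. The gradient of the energy does not vanish on $\Gamma$, so ${\rm dist}(Y(t),\Gamma)=O(e^{-\sigma t})$. For each large integer $k$, choose $\tau_k$ with $|Y(k)-X(k+\tau_k)|\leq Ce^{-\sigma k}$. By Gronwall's lemma, $|Y(t)-X(t+\tau_k)|\leq Ce^{-\sigma k}$ on $[k,k+1]$. Let $\ell$ be the minimal period of $V$. Since $X$ is a $C^1$ embedding of $\rr/\ell\mathbb Z$, taking $t=k+1$ gives $\tau_{k+1}-\tau_k=O(e^{-\sigma k})$ modulo $\ell$. Hence $\tau_k=\tau+O(e^{-\sigma k})$ modulo $\ell$ for some $\tau$, and the lemma follows.
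\end{proof}

\section{Auxiliary results and the Pohozaev integral}\label{sec:aux}

In Sections \ref{sec:aux}--\ref{sec:mb}, $u$ is a positive solution to \eqref{eq:u} such that $W$ is bounded near $0$, and one of the following holds:

\smallskip (H1) $q=\crit-1$ and $\mu\leq\mu_0$. We then set $\nu:=\mu$ and $R:=0$.

\smallskip (H2) $q\leq1$ and $\liminf_{x\to0}u>0$. We then set $\nu:=0$ and $R:=\mu e^{-\lambda t}v^q$.

\smallskip\noindent Under (H2), we have $R/v=\mu|x|^2u^{q-1}$. In both cases, for $t\geq1$, equation \eqref{eq:v} reads
\begin{equation}\label{eq:vR}
\Delta_cv=F_\nu'(v)+R,\qquad0\leq R\leq Ce^{-2t}v.
\end{equation}

\begin{lem}\label{lem:asym} Uniformly in $\theta$, we have
\begin{equation}\label{asym}
|y'|\leq Cy\quad\hbox{and}\quad|v-y|+|\nabla(v-y)|=o(y)\quad\hbox{as }t\to+\infty.
\end{equation}
Every sequence $t_k\to+\infty$ has a subsequence along which $y(t_k+\cdot)$ converges in $C^2_{\rm loc}(\rr)$, either to $0$ or to a positive solution to \eqref{ode}.
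\end{lem}

\begin{proof} We have $|\Delta_cv|\leq Cv$. By the Harnack inequality and elliptic estimates, up to a subsequence, $v(t_k+\cdot,\cdot)/y(t_k)\to w>0$ in $C^1_{\rm loc}(\rr\times\sn)$ and $y(t_k)\to\ell\geq0$. If $\ell>0$, then $\Delta_c(\ell w)=F_\nu'(\ell w)$. If $\ell=0$, then $\Delta_cw=a^2w$. By Proposition \ref{prop:sym} or Lemma \ref{lem:lin}, $w$ does not depend on $\theta$. Since $(t_k)$ is arbitrary, this proves \eqref{asym}. The convergence of $y''(t_k+\cdot)$ follows by averaging \eqref{eq:vR}.
\end{proof}

We call these limits the \emph{limiting profiles} of $u$. The Pohozaev integral is the average
$$P(t):=\overline{F_\nu(v)-\tfrac12(\partial_tv)^2+\tfrac12|\nabla_\theta v|^2}.$$
By \eqref{eq:vR}, $P'=-\overline{R\,\partial_tv}$. Hence $P$ has a limit $P_\infty$ at infinity, and
\begin{equation}\label{poho}
P(t)=P_\infty+\int_t^\infty\overline{R\,\partial_tv}\,d\tau=P_\infty+O(e^{-2t}).
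\end{equation}
By \eqref{asym}, every limiting profile has energy $P_\infty$.

\section{Blow-up, Part I: the (CGS) profile}\label{sec:cgs}

In this section we assume in addition that $\liminf_{t\to+\infty}y>0$. Then $v$ lies between two positive constants for $t\geq1$, and all limiting profiles belong to $\mathcal S_\nu$. We define
$$\mathcal L\psi:=-\psi''+\left(n-1+F_\nu''(y)\right)\psi.$$

\begin{lem}\label{lem:barrier} Let $\psi_\pm(t)$ be positive functions such that $\mathcal L\psi_\pm\geq c\psi_\pm$ for $t$ large, and $\psi_+\to+\infty$. Then $v-y=O(\psi_-)$ as $t\to+\infty$.
\end{lem}

\begin{proof} Let $e\in\sn$. On the half-cylinder $\{\theta\cdot e>0\}$, we set
$$Z(t,\theta):=v(t,\theta)-v(t,\theta-2(\theta\cdot e)e).$$
Then $|Z|\leq C\,\theta\cdot e$. By \eqref{asym}, $\Delta_cZ=bZ$ with $b=F_\nu''(y)+o(1)$, uniformly in $\theta$ and $e$. Recall that $-\Delta_{\sn}(\theta\cdot e)=(n-1)\,\theta\cdot e$. So there is $T$, independent of $e$, such that for all $A,\delta>0$,
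$$\Psi:=(A\psi_-+\delta\psi_+)\,\theta\cdot e\quad\hbox{satisfies}\quad(-\Delta_c+b)\Psi>0\ \hbox{ for }t\geq T.$$
We fix $A$, independent of $e$ and $\delta$, so that $Z\leq\Psi$ for $t=T$. The quotient $Z/\Psi$ extends continuously to $\{\theta\cdot e=0\}$ and tends to $0$ as $t\to+\infty$. If its supremum $m$ over $t\geq T$ exceeded $1$, it would be attained at some $t>T$. The nonnegative strict supersolution $m\Psi-Z$ would then have an interior zero, or a boundary zero with vanishing normal derivative. The strong maximum principle and Hopf's lemma exclude both. Thus $Z\leq\Psi$, and letting $\delta\to0$ gives $Z\leq A\psi_-$. Any two points of $\sn$ are exchanged by a reflection, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:cgs} As $t\to+\infty$, we have $v-y=O(e^{-t})$ and
\begin{equation}\label{reduced}
y''=F_\nu'(y)+O(e^{-2t}),\qquad F_\nu(y)-\tfrac12y'^2=P_\infty+O(e^{-2t}).
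\end{equation}
If (H1) holds and $P_\infty=F_\nu(v_+)$, then $v\to v_+$ uniformly. In all other cases, $v=V(t)+O(e^{-t})$ for some periodic $V\in\mathcal S_\nu$ with energy $P_\infty$.
\end{prop}

\begin{proof} We proceed in three steps.

\smallskip\noindent{\bf Step 1: reduction to an ODE.} We average \eqref{eq:vR} and its derivative in $t$. By \eqref{asym}, this gives $y''=F_\nu'(y)+o(1)$ and $y'''=F_\nu''(y)y'+o(1)$. By \eqref{positive} and Lemma \ref{lem:asym}, we have $c\leq ay\pm y'\leq C$ for $t$ large. Let $\psi_\pm:=e^{\pm t}(ay\pm y')$. Since $n-2=2a$, a direct computation gives
$$e^{\mp t}\mathcal L\psi_\pm=ayF_\nu''(y)-(a+2)F_\nu'(y)+2a^2y+o(1)=sy^p+o(1).$$
The terms containing $\nu$ cancel because $a(\crit-1)=a+2$. Since $s>0$, Lemma \ref{lem:barrier} applies and $v-y=O(e^{-t})$. Then $\Delta_c(v-y)=O(e^{-t})$, and therefore $\nabla(v-y)=O(e^{-t})$. We now expand around $y$ in \eqref{poho} and in the average of \eqref{eq:vR}. The terms linear in $v-y$ have zero average, and we obtain \eqref{reduced}.

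\smallskip\noindent{\bf Step 2: we assume that $\nu=0$ or that $P_\infty\neq F_\nu(v_+)$.} By \S\ref{sec:phase}, all limiting profiles lie on one orbit, which is periodic. If it is not constant, we conclude by \eqref{reduced} and Lemma \ref{lem:phase}. Otherwise $y\to v_-$, and \eqref{reduced} gives $F_\nu(v_-)-F_\nu(y)\leq Ce^{-2t}$. Since $F_\nu''(v_-)<0$, we get $y=v_-+O(e^{-t})$.

\smallskip\noindent{\bf Step 3: we assume (H1) and $P_\infty=F_\nu(v_+)$.} Here $R=0$, so $P\equiv F_\nu(v_+)$. If $\nu=\mu_0$, then $v_+$ is the only limiting profile and we are done. Let $\nu<\mu_0$ and $\kappa:=\sqrt{F_\nu''(v_+)}>0$. Every limiting profile has supremum $v_+$, so $\limsup y=v_+$.

Suppose that $\liminf y<v_+$. By \eqref{asym}, $v(t_k,\cdot)<v_+$ along a sequence $t_k\to+\infty$. Since $F_\nu'>0$ on $(v_+,+\infty)$, the function $v$ has no local maximum above $v_+$. Thus $z:=v_+-v\geq0$ for $t\geq t_1$. Moreover, $\Delta_cz=(\kappa^2+O(z))z$, so $z>0$ by the strong maximum principle. As $\liminf\bar z=0<\limsup\bar z$, there are local minimum points $\tau_k\to+\infty$ of $\bar z$ with $\bar z(\tau_k)\to0$. By the Harnack inequality and Lemma \ref{lem:lin},
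$$\frac{z(\tau_k+t,\theta)}{\bar z(\tau_k)}\to\cosh(\kappa t)\quad\hbox{in }C^1_{\rm loc}(\rr\times\sn).$$
It follows that $P(\tau_k)-F_\nu(v_+)=\left(\frac{\kappa^2}{2}+o(1)\right)\bar z(\tau_k)^2>0$ for $k$ large, a contradiction. Hence $y\to v_+$, and the proof is complete.
\end{proof}

\section{Blow-up, Part II: the (MB) profile and the radii $(r_k)$}\label{sec:mb}

\begin{prop}\label{prop:mb} Assume (H2) and $\liminf_{t\to+\infty}y=0$. Then either the singularity is removable, or $q>\crit-2$ and $u$ has an (MB) profile whose radii satisfy \eqref{radii}.
\end{prop}

\begin{proof} Since $|P|\leq Cy^2$, we have $P_\infty=0$. So the limiting profiles are $0$ or translates of $V_0$. Averaging \eqref{eq:vR} gives
\begin{equation}\label{eq:y}
y''=(a^2+b(t))y,\qquad|b|\leq C(y^{p-1}+e^{-2t}).
\end{equation}

\noindent{\bf Step 1: if $y\to0$, then the singularity is removable.} Let $\eps>0$ be small. For $t$ large, $y''\geq(a-\eps)^2y$, so $y\leq Ce^{-(a-\eps)t}$ by the maximum principle. Thus $u\leq C|x|^{-\eps}$. Since $u^q\leq Cu$, the right-hand side of \eqref{eq:u} is $O(|x|^{-s-p\eps})$, and it belongs to $L^m$ near $0$ for some $m>n/2$. Its Newtonian potential over a small ball is H\"older continuous. The difference between $u$ and this potential is harmonic in a punctured ball and is $o(|x|^{2-n})$, so it extends smoothly.

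\smallskip\noindent From now on, we assume that $\limsup y>0$.

\smallskip\noindent{\bf Step 2: the critical points of $y$.} Fix $\delta>0$ such that $y''\geq a^2y/4$ whenever $t$ is large and $y\leq\delta$. Large critical points with $y\leq\delta$ are nondegenerate minima. Along any sequence of critical points that tends to $+\infty$ and on which $y>\delta$, the translates of $y$ converge to $V_0$ in $C^2_{\rm loc}$. So large critical points with $y>\delta$ are nondegenerate maxima. Since $y$ has no limit, its large critical points form a sequence $t_0<\tau_0<t_1<\tau_1<\cdots$ tending to $+\infty$, with maxima at $t_k$ and minima at $\tau_k$. Moreover,
\begin{equation}\label{bubble}
y(t_k+\cdot)\to V_0\hbox{ in }C^2_{\rm loc}(\rr),\quad\tau_k-t_k\to+\infty,\quad t_{k+1}-\tau_k\to+\infty.
\end{equation}
The last two limits hold because the only critical point of $V_0$ is $0$, and it is nondegenerate.

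\smallskip\noindent{\bf Step 3: sharp pointwise estimate.} Fix $L$ large and let $I_k:=[t_k+L,t_{k+1}-L]$. For $k$ large, $y\leq2V_0(L)\leq\delta$ on $I_k$. The maximum principle gives
$$y(t)\leq2V_0(L)\left(e^{-\frac a2(t-t_k-L)}+e^{-\frac a2(t_{k+1}-L-t)}\right)\quad\hbox{on }I_k.$$
Therefore $\int_{I_k}|b|\leq CV_0(L)^{p-1}$ for $k$ large, with $C$ independent of $L$. By \eqref{eq:y},
$$y(t)=y(\tau_k)\cosh(a(t-\tau_k))+\frac1a\int_{\tau_k}^t\sinh(a(t-\tau))\,b(\tau)y(\tau)\,d\tau.$$
Since $\sinh A\cosh B\leq\cosh(A+B)$ for $A,B\geq0$, Gronwall's lemma yields
\begin{equation}\label{neck}
y(t)=y(\tau_k)\cosh(a(t-\tau_k))\left(1+O(V_0(L)^{p-1})\right)\quad\hbox{on }I_k.
\end{equation}
We evaluate this at the endpoints of $I_k$, and we let $k\to+\infty$ and then $L\to+\infty$. Using \eqref{bubble} and $e^{aL}V_0(\pm L)\to c_{n,s}$, we find that
\begin{equation}\label{match}
y(\tau_k)e^{a(\tau_k-t_k)}\to2c_{n,s}\quad\hbox{and}\quad y(\tau_k)e^{a(t_{k+1}-\tau_k)}\to2c_{n,s}.
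\end{equation}
By \eqref{bubble}, \eqref{neck} and \eqref{match}, uniformly on $[t_k,t_{k+1}]$,
\begin{equation}\label{two}
y(t)=(1+o(1))\left(V_0(t-t_k)+V_0(t-t_{k+1})\right).
\end{equation}
Since $t_{j+1}-t_j\to+\infty$ and $V_0(t)$ is comparable to $e^{-a|t|}$, the sum of $V_0(t-t_j)$ over $j\neq k,k+1$ is $o(y(t))$ on this interval. In view of \eqref{asym}, this proves (MB) with $r_k:=e^{-t_k}$.

\smallskip\noindent{\bf Step 4: estimate for the radii.} By \eqref{asym}, \eqref{poho} and \eqref{match},
\begin{equation}\label{balance}
\int_{\tau_k}^\infty\overline{R\,\partial_tv}\,dt=P(\tau_k)=\left(\tfrac{a^2}{2}+o(1)\right)y(\tau_k)^2=\left(2a^2c_{n,s}^2+o(1)\right)\frac{r_{k+1}^a}{r_k^a}.
\end{equation}
By \eqref{match}, $\tau_k=\frac12(t_k+t_{k+1})+o(1)$. So \eqref{two} and \eqref{asym} give
\begin{equation}\label{dom}
v+|\partial_tv|\leq C\min\{1,e^{a(t-t_{k+1})}\}\quad\hbox{for }t\geq\tau_k.
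\end{equation}
Suppose that $q\leq2/a$. Since $u\geq c$ near $0$, we have
$$R=\mu e^{-(a+2)t}u^q\leq Ce^{-(a+2)t}u^{2/a}=Ce^{-at}v^{2/a}.$$
By \eqref{dom}, the integral in \eqref{balance} is then $O(r_{k+1}^a)$. This contradicts $r_k\to0$. Hence $q>2/a=\crit-2$, and so $0<\lambda<a$.

We now integrate by parts:
$$\int_{\tau_k}^\infty\overline{R\,\partial_tv}\,dt=-\frac{\overline{Rv}(\tau_k)}{q+1}+\frac{\lambda\mu}{q+1}\int_{\tau_k}^\infty e^{-\lambda t}\,\overline{v^{q+1}}\,dt.$$
The boundary term is $o(y(\tau_k)^2)$ by \eqref{eq:vR}. In the last integral, we translate by $t_{k+1}$ and use \eqref{bubble}, \eqref{dom} and dominated convergence. Then \eqref{balance} becomes
$$2a^2c_{n,s}^2\,\frac{r_{k+1}^a}{r_k^a}=(1+o(1))\,\frac{\lambda\mu}{q+1}\,r_{k+1}^\lambda\int_\rr e^{-\lambda t}V_0^{q+1}\,dt.$$
The integral equals $|\sn|^{-1}\int_{\rn}U_1^{q+1}dx$. Since $\lambda=a(\crit-1-q)$ and $a-\lambda=a(q-(\crit-2))$, this is \eqref{radii}.
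\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

For $q>1$ with $q\neq\crit-1$, the statement is \cite[Theorem 1]{cr}. For $q=\crit-1$, \cite[Theorem 2]{cr} gives $\mu\leq\mu_0$ and $c\leq W\leq C$ near $0$. Proposition \ref{prop:cgs} then yields a (CGS) profile.

Let $-1<q\leq1$. By Proposition \ref{prop:upper}, $W$ is bounded near $0$ and \eqref{grad:alpha} holds with $\alpha=1$. Since the singularity is not removable, Proposition \ref{prop:lower} gives (H2). We conclude by Proposition \ref{prop:cgs} if $\liminf y>0$, and by Proposition \ref{prop:mb} otherwise. This proves Theorem \ref{thm:1}.\qed

\medskip\noindent We next show that these profiles exist. Note that (MB) with $q\leq1$ requires $n\geq7$. The corresponding result for $q>1$ is in \cite{crv}.

\begin{prop} If $-1<q\leq1$, then \eqref{eq:u} has radial (CGS) solutions. If moreover $q>\crit-2$, then it has a radial (MB) solution.
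\end{prop}

\begin{proof} Along a radial solution $v(t)$ to \eqref{eq:v}, we have
$$E:=F_0(v)-\frac{v'^2}{2}+\frac{\mu e^{-\lambda t}v^{q+1}}{q+1},\qquad E'=-\frac{\lambda\mu e^{-\lambda t}v^{q+1}}{q+1}<0.$$
Fix $\xi>0$ with $F_0(\xi)\geq0$, and solve backwards from $v(T)=\xi$, $v'(T)=0$. Since $E\geq E(T)>0$ and $q<p$, the solution $v_T$ exists and is positive on $[0,T]$. Moreover, with $C$ independent of $T$,
$$v_T+|v_T'|\leq C,\qquad F_0(\xi)<E(t)\leq F_0(\xi)+Ce^{-\lambda t}.$$
If $F_0(\xi)>0$, then $v_T\geq c$. A limit as $T\to+\infty$ is a (CGS) solution by Theorem \ref{thm:1}.

Now let $F_0(\xi)=0$ and $q>\crit-2$, so that $\lambda<a$. Fix $b\in(\lambda,a)$ and $\delta\in(0,\xi)$ with $a^2-\delta^{p-1}\geq b^2$. Given $t_1\in[1,T]$, let $t_2$ be the first point of $[t_1,T]$ where $v_T\geq\delta$. Since $|v_T'|\leq C$, integrating $E'$ gives
\begin{equation}\label{E:low}
E\geq ce^{-\lambda t_2}\quad\hbox{on }[0,t_2-1].
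\end{equation}
Let $L:=t_2-t_1$ and suppose that $L\geq2$. On $(t_1,t_2)$ we have $v_T''\geq b^2v_T$, so $v_T\leq2\delta e^{-bL/2}$ at the midpoint. As $q>0$, we also have $E\leq C(v_T^2+e^{-\lambda t}v_T)$. At the midpoint, \eqref{E:low} therefore yields
$$c\leq e^{\lambda t_2-bL}+e^{(\lambda-b)L/2}.$$
Since $b>\lambda$, we get $t_2\leq C_1t_1$ in all cases, with $C_1$ independent of $T$ and $t_1$. By \eqref{E:low}, $v_T$ is then bounded away from $0$ on compact intervals, uniformly for $T$ large. A limit $v$ as $T\to+\infty$ is a positive solution with $\max_{[t,C_1t]}v\geq\delta$ for all $t\geq1$, and with $P_\infty=0$. Its singularity is neither removable nor (CGS), so it is (MB) by Theorem \ref{thm:1}.
\end{proof}

\section{The case $q=\crit-1$}\label{sec:crit}

We prove Theorem \ref{thm:2}. The symmetry statement is Proposition \ref{prop:sym}. By \cite[Theorem 2]{cr} and Proposition \ref{prop:cgs}, it remains to study the case where $\eta:=y-v_+\to0$.

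\medskip\noindent{\bf Case 1: $\mu<\mu_0$.} Choose $\gamma$ with $\kappa<\gamma<\sqrt{\kappa^2+n-1}$. Lemma \ref{lem:barrier} with $\psi_\pm=e^{\pm\gamma t}$ gives $v-y=O(e^{-\gamma t})$. Averaging the equation, we get
$$\eta''=\kappa^2\eta+O(\eta^2)+O(e^{-2\gamma t}).$$
Since $\eta\to0$, the maximum principle gives $\eta=O(e^{-3\kappa t/4})$. Then $\eta''-\kappa^2\eta=O(e^{-3\kappa t/2})$, and variation of constants yields $\eta=Ae^{-\kappa t}+O(e^{-3\kappa t/2})$. This is the second alternative.

\medskip\noindent{\bf Case 2: $\mu=\mu_0$.} Here $F_\mu'(v_+)=F_\mu''(v_+)=0$, and one computes $F_\mu'''(v_+)=2d$ with $d:=(2-s)/v_+$. So \eqref{reduced} gives
\begin{equation}\label{cusp}
\eta''=O(\eta^2+e^{-2t}),\qquad\eta'^2=\left(\tfrac{2d}{3}+o(1)\right)\eta^3+O(e^{-2t}).
\end{equation}
In particular, $\eta\geq-Ce^{-2t/3}$. Wherever $\eta\geq e^{-t/2}$, we have $\eta'^2=(\frac{2d}{3}+o(1))\eta^3$, and thus $(e^{t/2}\eta)'>0$ if $t$ is large. Hence either $\eta<e^{-t/2}$ for all large $t$, or $\eta\geq e^{-t/2}$ for all large $t$.

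In the first situation, \eqref{cusp} gives $\eta''=O(e^{-t})$, and two integrations give $\eta=O(e^{-t})$. In the second one, $\eta'$ does not vanish for $t$ large, so it is negative and $(\eta^{-1/2})'\to\sqrt{d/6}$. Thus $t^2\eta\to6/d$. Since $v-y=O(e^{-t})$, these are the two stated alternatives.

\medskip\noindent Finally, the first alternatives are realized by periodic and constant solutions to \eqref{ode}. The second ones are realized on $t\geq0$ by a solution to $V'=-\sqrt{2(F_\mu(V)-F_\mu(v_+))}$ with $V(0)>v_+$. This proves Theorem \ref{thm:2}.\qed

\section{The case $q\leq-1$}\label{sec:wall}

We prove Theorem \ref{thm:3}. Part (3) follows from Propositions \ref{prop:upper}, \ref{prop:cgs} and \ref{prop:mb}. For radial solutions, we set $\eps(t):=\mu e^{-\lambda t}$, and \eqref{eq:v} reads
\begin{equation}\label{ode:wall}
v''=F_0'(v)+\eps v^q.
\end{equation}
Given $M\geq1$, we define
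$$G(\xi):=\int_\xi^M\tau^q\,d\tau,\qquad H:=\tfrac12v'^2-F_0(v)+\eps G(v),\qquad\hbox{so that}\quad H'=-\lambda\eps G(v).$$
Since $G(\xi)\geq-\xi$, we have $v'^2+v+|G(v)|\leq C(1+|H|)$ on bounded intervals. By Gronwall's lemma, $H$ stays bounded on such intervals. As $q\leq-1$, we have $G(0^+)=+\infty$. Hence every positive solution to \eqref{ode:wall} extends to a positive solution on $\rr$.

Suppose that at some time $T\geq 0$,
\begin{equation}\label{start}
v(T)<M\quad\hbox{and}\quad H(T)<-F_0(M).
\end{equation}
For given $v$ and $T$, this holds when $M$ is large, because $H(T)=O(\ln M)$. The function $H$ decreases as long as $v<M$, and $H\geq-F_0(M)$ when $v=M$. So for all $t\geq T$, we have $v<M$ and $|v'|+\eps G(v)\leq C$, and $H$ decreases to a finite limit $h$.

We set $\alpha:=1/(1-q)$ and $\eta(t):=e^{-(a+\alpha)t}$. We always take $T$ so large that $\eta(T)\leq\min\{1,v_-/2\}$, where $v_-$ is the positive zero of $F_0'$.

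\medskip\noindent{\bf Step 1:} We claim that for $t\geq T$,
\begin{equation}\label{loss}
H(t)-h+\int_t^{t+1}\eps\left(G(v)+v^{q+1}\right)d\tau\leq C\eta(t)\left(\eta(t)+H(t)_+^{1/2}\right)\leq C\eta(t),
\end{equation}
where $C$ depends only on $n,s,q,\mu$ and $M$.

\smallskip\noindent{\it Proof of the claim:} Fix $t$, write $\eta=\eta(t)$, and let $J:=[t,t+1]\cap\{v<\eta\}$. We have $\eps(t)\eta^{q-1}=\mu e^{-t}$ and $G(\eta)\leq\eta^{q+1}\ln(M/\eta)$. Also, $G(\xi)\leq G(\eta)+\eta\xi^q$ for $\xi<\eta$. Therefore
\begin{equation}\label{split}
\eps\left(G(v)+v^{q+1}\right)\leq C\eta^2+2\eta\,\eps v^q\,{\bf 1}_J\quad\hbox{on }[t,t+1].
\end{equation}
Between two components of $J$, the function $v$ has a local maximum, at which $v>v_-$ by \eqref{ode:wall}. Since $|v'|\leq C$, the number of components is at most $C$. On $J$, we have $\eps v^q\leq v''$ and $v'^2\leq2H(t)_++a^2\eta^2$. Thus $\int_J\eps v^q\leq C(\eta+H(t)_+^{1/2})$, which gives the bound for the integral in \eqref{loss}. We sum these bounds over $t,t+1,\dots$ and use that $H$ decreases. This gives the bound for $H(t)-h$ and proves the claim.

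\medskip\noindent{\bf Step 2:} We claim that if $h\leq0$, then the singularity is removable or (CGS).

\smallskip\noindent{\it Proof of the claim:} If $h<0$, then $F_0(v)\geq-H\geq|h|/2$ for $t$ large. So $v\geq c$, and part (3) gives a (CGS) profile. If $h=0$, then \eqref{loss} gives $H\leq C\eta^2$, whence $|v'|\leq av+C\eta$. In terms of $u$, this implies \eqref{grad:alpha}. The claim follows from Proposition \ref{prop:lower} and part (3).

\medskip\noindent{\bf Step 3:} We claim that if $h>0$, then $u$ has an (RF) profile with $\frac12V'^2-F_0(V)=h$.

\smallskip\noindent{\it Proof of the claim:} Up to translation, the sign-changing solutions to $V''=F_0'(V)$ are parametrized by the positive value of $\frac12V'^2-F_0(V)$, and they are periodic. Let $V$ correspond to $h$. We remove the corners of $|V|$ by squaring. Let $w:=v^2$ and
$$\Phi(\xi):=4h\xi+2a^2\xi^2-\frac{4}{p+1}|\xi|^{\frac{p+3}{2}},$$
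so that $\Phi(w)=4v^2(h+F_0(v))$. From \eqref{ode:wall} and the definition of $H$, we obtain
\begin{align*}
\tfrac12w'^2-\Phi(w)&=4v^2\left(H-h-\eps G(v)\right),\\
w''-\Phi'(w)&=4(H-h)-4\eps G(v)+2\eps v^{q+1}.
\end{align*}
We have $v^2\eps G(v)\leq C\eta^2$: this follows from \eqref{split} where $v\geq\eta$, and from $\eps G(v)\leq C$ where $v<\eta$. By \eqref{loss}, the first line is therefore $O(\eta(t))$, and the second one is $O(\eta(t))$ in $L^1(t,t+1)$.

The same computation without the terms in $\eps$ shows that $V^2$ is a nonconstant periodic solution to $w''=\Phi'(w)$. Its orbit is $\Gamma=\{(\xi,\zeta):\xi\geq0,\ \zeta^2=2\Phi(\xi)\}$. Since $(w,w')$ is bounded and $w>0$, the first line shows that ${\rm dist}((w,w'),\Gamma)\to0$. Lemma \ref{lem:phase} gives $v(t)^2=V(t+\tau)^2+O(\eta(t))$ for some $\tau$. Hence $v(t)=|V(t+\tau)|+O(\eta(t)^{1/2})$, which proves the claim. Steps 2 and 3 together prove part (2).

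\medskip\noindent{\bf Step 4:} We claim that every $h_0>0$ is the value of $h$ for some solution.

\smallskip\noindent{\it Proof of the claim:} Choose $v_-<\xi_1<\xi_2<M$ with $M\geq1$ and $-F_0(\xi_1)<h_0<-F_0(\xi_2)$. For $\xi\in[v_-,\xi_2]$, consider the solution with $v(T)=\xi$ and $v'(T)=0$. If $T$ is large, then \eqref{start} holds for all such $\xi$. By \eqref{loss}, the limit $h(\xi)$ is a uniform limit of continuous functions of $\xi$, and
$$h(\xi)=-F_0(\xi)+O(\eps(T)+\eta(T))$$
uniformly in $\xi$. For $T$ large, we get $h(\xi_1)<h_0<h(\xi_2)$, and the intermediate value theorem proves the claim. Note also that $h(v_-)<0$, so that (CGS) solutions exist as well.

\smallskip\noindent Steps 3 and 4 prove part (1). This completes the proof of Theorem \ref{thm:3}.\qed

\end{document}
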